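\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bdry}{\partial}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\begin{document}
\title{Extremal surfaces and finiteness of Giroux torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a universally tight contact structure has finite Giroux torsion along an
incompressible torus whenever its Euler class is extremal on an essential surface on each side
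of the torus. Surfaces of Euler characteristic $0$ or $-1$ are always extremal. As a result,
every universally tight contact structure has finite torsion on a class of toroidal manifolds
with hyperbolic pieces, including all unions of two genus one knot exteriors.
\end{abstract}
\maketitle

Colin \cite{Co01b} and Honda, Kazez and Mati\'c \cite{HKM} proved that a closed irreducible
toroidal 3-manifold has infinitely many universally tight contact structures. Both constructions
insert more and more rotation along a torus. The amount of rotation is measured by Giroux's
{\it torsion} \cite{Gi99}: $\tor(\xi,T)$ is the supremum of the integers $n$ for which
$$(T^2\times[0,2\pi n],\ \ker(\cos\theta\,dx-\sin\theta\,dy))$$
embeds in $(M,\xi)$ with $T^2$ isotopic to $T$, and $\tor(\xi)=\sup_T\tor(\xi,T)$.
Colin, Giroux and Honda \cite{CGH} showed that a closed 3-manifold has only finitely many
isomorphism classes of tight contact structures with a given finite torsion. They asked whether
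the torsion of a tight contact structure is always finite.

For universally tight structures, finiteness is known on torus bundles \cite{Gi00}, along tori
which intersect another torus persistently \cite{Co01a}, and for the examples constructed in
\cite{Co01b}. Ghiggini and Honda \cite{GH} obtain it from a hypothesis on the twisted Heegaard
Floer contact invariant. Our criterion involves only the Euler class, and applies in particular
to a separating torus between two hyperbolic pieces.

Let $T\subset M$ be an incompressible pre-Lagrangian torus, and let $X=M\backslash T$, with
boundary $T_+\cup T_-$. The vector field $\bdry_\theta$ trivializes $\xi$ along $\bdry X$ and
defines a relative Euler class $e_T(\xi)\in H^2(X,\bdry X;\Z)$. An {\it essential surface} is a
compact, connected, oriented, $\pi_1$-injective surface $F$, properly embedded in some covering
space of $X$, such that a lift of $F$ to the universal cover meets at least two boundary planes.
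We will see that $|\langle e_T(\xi),F\rangle|\le-\chi(F)$. We call $F$ {\it extremal} if equality
holds. Let $\xi_k$ be the {\it Lutz modification} of $\xi$ which adds $2\pi k$ of rotation along
$T$.

\begin{thm}\label{main}
Let $\xi$ be a universally tight contact structure on a closed irreducible 3-manifold $M$, and
let $T$ be an incompressible pre-Lagrangian torus. Suppose that each of $T_+$, $T_-$ lies under a
boundary curve of an extremal essential surface. Then there is a constant $C$ such that
$$k\le \tor(\xi_k,T)\le k+C\qquad\mbox{for all }k\ge0,$$
and the $\xi_k$ are pairwise nonisotopic.
\end{thm}

By parity, an essential surface with $\chi\ge -1$ is extremal for every $\xi$. This explains why
the first condition of the next theorem does not mention the contact structure.

\begin{thm}\label{total}
Let $\xi$ be a universally tight contact structure on a closed irreducible 3-manifold $M$.
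Suppose that every torus $T$ of the JSJ decomposition satisfies one of the following:
\be
\item Whenever a side $T_\pm$ belongs to a hyperbolic piece, some cover of that piece contains a
properly embedded, $\pi_1$-injective pair of pants or once-punctured torus whose boundary lies
over $T_\pm$.
\item Some cover of $M$ contains a closed, connected, oriented, embedded, $\pi_1$-injective
surface $\Sigma$ with $|\langle e(\xi),\Sigma\rangle|=-\chi(\Sigma)$, whose projection to $M$
cannot be homotoped off $T$.
\ee
Then $\tor(\xi)<\infty$.
\end{thm}

Condition (1) holds, for instance, if every hyperbolic piece is a genus one knot exterior or a
once-punctured torus bundle. On such a manifold, Theorem \ref{total} and \cite{CGH} show that
torsion is an integer-valued, finite-to-one function on the isomorphism classes of universally
tight contact structures.

These theorems fall short of the statement one would like:

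\begin{conj}\label{conj}
Every universally tight contact structure on a closed irreducible 3-manifold has finite torsion.
\end{conj}

\n
We do not prove this. Our results confine a counterexample to a JSJ torus with a hyperbolic
piece on one side and no extremal essential surface on that side.

The idea of detecting rotation by the maximal twisting of a Legendrian curve is due to Kanda
\cite{Ka} and Giroux \cite{Gi99}. The idea of freeing that curve from the torus in a large cover
is taken from Colin \cite{Co99} and from \cite{HKM}. In \cite{HKM} the twisting is bounded by
means of a specific convex decomposition. To bound the torsion one needs an estimate which holds
in the complement of an {\it unknown} layer, and Proposition \ref{bound} provides one.

\s\n
{\it Necessary background.} We use convex surface theory as in \cite{Gi91,H1}, and standard facts
about incompressible surfaces and JSJ decompositions as in \cite{Ha2,Wa}. We also use the
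inequality of Bennequin and Eliashberg \cite{El}: if $G$ is a compact oriented surface with
Legendrian boundary and no closed components, embedded in a tight contact manifold, then
\begin{equation}\label{BE}
\tb(\bdry G)+|\rot(\bdry G)|\le-\chi(G).
\end{equation}
Both invariants are computed with respect to $G$, and the two sides have the same parity.

\s\n
{\it Conventions.}
\be
\item $M$ = closed, connected, oriented, irreducible 3-manifold.
\item Contact structures are positive and cooriented. A structure and its pullback to a cover
have the same name.
\item $N\backslash S$ = the manifold $N$ cut open along $S$.
\item $\widetilde X$ = universal cover of the relevant component of $X$.
\item $M_g$ = cover of $M$ corresponding to $\langle g\rangle\subset\pi_1(M)$.
\ee

\section{Layers and twisting numbers}

\subsection{Planar layers}

Put $z=x+iy$ and
$$\alpha=\re(e^{i\theta}dz)=\cos\theta\,dx-\sin\theta\,dy.$$
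The {\it planar layer} of {\it length} $b-a$ is $L[a,b]=(\C\times[a,b],\ker\alpha)$. Its quotients
by discrete groups of translations of rank one and two are {\it annular} and {\it toric} layers.
A torus is pre-Lagrangian if it is an interior level of a toric layer. The {\it vertical} segments
$\{z\}\times[a,b]$ are Legendrian. Along them the contact planes turn by the angle $-(b-a)$
relative to a constant horizontal vector.

In contrast with toric layers, planar layers of different lengths are contactomorphic.

\begin{lemma}\label{stretch}
Let $a<b$.
\be
\item If $a<b+s$, there is a contactomorphism $L[a,b]\to L[a,b+s]$ which preserves the axis
$z=0$, is the identity near $\theta=a$, and equals $(z,\theta)\mapsto(e^{-is}z,\theta+s)$ near
$\theta=b$.
\item If $p\in\C$, there is a contactomorphism of $L[a,b]$ which translates each horizontal
plane, by $0$ near $\theta=a$ and by $p$ near $\theta=b$.
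\ee
\end{lemma}

\begin{proof}
In the classical hodograph coordinates $u+iv=e^{i\theta}z$ we have
\begin{equation}\label{jet}
\alpha=du+v\,d\theta.
\end{equation}
For (1), take a diffeomorphism $\kappa:[a,b]\to[a,b+s]$ which is a translation near each end, and
use $(u,v,\theta)\mapsto(u,v/\kappa'(\theta),\kappa(\theta))$. For (2), use
$(u,v,\theta)\mapsto(u+f(\theta),v-f'(\theta),\theta)$, where $f=0$ near $a$ and
$f=\re(e^{i\theta}p)$ near $b$.
\end{proof}

When $s\in2\pi\Z$, the map in (1) is the identity in $z$ at both ends. Applying it to all the lifts
of a layer around $T$ shows that the universal covers of $(M,\xi)$ and $(M,\xi_k)$ are
contactomorphic. This recovers the fact, due to Colin \cite{Co99}, that $\xi_k$ is universally
tight if $\xi$ is.

\subsection{Twisting numbers}

Let $N$ be a contact 3-manifold, possibly noncompact. Assume that its boundary components, if
any, have disjoint collars which are properly embedded planar layers. A diffeomorphism of $N$ is
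{\it admissible} if it is joined to the identity by an isotopy with compact support in the
interior.

Let $\gamma\subset N$ be a framed knot, or a properly embedded framed arc which near $\bdry N$ is
vertical and has constant horizontal framing. If $h$ is admissible and $h(\gamma)$ is Legendrian,
let $2\pi t(h)$ be the total angle by which the contact planes turn along $h(\gamma)$ relative to
the image of the framing. For an arc, the angles at the ends are measured in $\C$, and $t(h)$ is a
real number. Define
$$t(\gamma)=\sup_h t(h)\in\R\cup\{+\infty\}.$$
The set of such $h$ is nonempty by Legendrian approximation. Changing the framing changes
$t(\gamma)$ by a constant which does not depend on the contact structure.

\begin{lemma}\label{ends}
Let $e\subset N$ be a framed arc which joins two different boundary planes and meets the collars
in two vertical segments with constant framing.
\be
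\item Change the lengths of the collars, by $s_1$ and $s_2$ at the ends of $e$ and arbitrarily
elsewhere, keeping all lengths positive. The new manifold is contactomorphic to $N$, and $t(e)$
changes by $-(s_1+s_2)/2\pi$.
\item Slide the ends of $e$ by horizontal translations which depend on $\theta$ and are constant
near $\bdry N$, keeping the framing constant. Then $t(e)$ does not change.
\ee
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{stretch}(1) to every collar, using the segments of $e$ as axes. We get a
contactomorphism $\Psi$ which takes $e$ to the new arc and is an isometry on each boundary plane.
Conjugation by $\Psi$ preserves admissibility, so $t(e)$ is unchanged if the new arc is framed by
the image of the old framing. The image framing and the constant framing can be compared along
the axes, which are Legendrian. There the twisting relative to the constant framing has changed
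by $-s_1/2\pi$ and $-s_2/2\pi$.

(2) By Lemma \ref{stretch}(2), some slide with the prescribed endpoints is realized by a
contactomorphism. Two slides with the same endpoints are isotopic as framed arcs, by linear
interpolation.
\end{proof}

\section{Torus boundary case}

In this section $X$ is a compact oriented 3-manifold whose boundary is a union of incompressible
tori. It carries a universally tight contact structure $\xi$, and each boundary torus has a
collar which is a toric layer.

Let $F$ be a compact, connected, oriented, $\pi_1$-injective surface with nonempty boundary, not
a disk, properly embedded in a cover of $X$. Let $r(F)$ be the Euler number of $\xi|_F$ relative
to $\bdry_\theta$. We lift $F$ to the cover $X_F$ with fundamental group $\pi_1(F)$. This group
is free, so the components of $\bdry X_F$ which meet $F$ are annuli. After an isotopy, $\bdry F$
consists of linear circles and $F$ meets the collars in the vertical annuli over them.

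Change the length of each of these annular collars to the number in $(0,\pi]$ for which $\bdry F$
becomes Legendrian. Call the result $X_F^*$. Its universal cover $\widetilde X^*$ is
contactomorphic to $\widetilde X$ by Lemma \ref{stretch}, so every cover of $X^*_F$ is tight. The
same holds if the collars are made slightly longer, so we may use (\ref{BE}) for surfaces which
touch the boundary. In $X_F^*$ we have $\xi=TF$ along $\bdry F$. Hence $\tb(\bdry F)=0$ and
$\rot(\bdry F)=\pm r(F)$, and (\ref{BE}) gives:

\begin{lemma}\label{parity}
$|r(F)|\le-\chi(F)$ and $r(F)\equiv\chi(F)\pmod 2$. In particular, $|r(F)|=-\chi(F)$ if
$\chi(F)$ is $0$ or $-1$.
\end{lemma}

Inequality (\ref{BE}) also bounds the twisting of an arc of $F$. In general that bound gets worse
in proportion to the degree of a cover, and says nothing about $\widetilde X$. For an extremal
surface it is the same in all covers.

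Call a properly embedded arc $e\subset F$ {\it essential} if a lift
$\widetilde e\subset\widetilde X$ joins two different boundary planes. We frame $e$ by $F$, and
assume that it meets the collars in two vertical segments.

\begin{prop}\label{bound}
Suppose $|r(F)|=-\chi(F)$. Let $e\subset F$ be an essential arc whose ends lie in collars of $X$
of lengths $\rho_1$, $\rho_2$. Then, in $\widetilde X$,
$$t(\widetilde e)\le 1-\frac{\rho_1+\rho_2}{2\pi}.$$
\end{prop}

\begin{proof}
By Lemma \ref{ends}(1) it suffices to prove that $t(\widetilde e)\le0$ in $\widetilde X^*$. Let
$h$ be an admissible diffeomorphism of $\widetilde X^*$ with $h(\widetilde e)$ Legendrian. Choose
a compact set containing $\widetilde e$ and the support of $h$. Since $\pi_1(F)$ is residually
finite, this set embeds in a finite cover $X'$ of $X^*_F$, and $h$ descends to $X'$. Let $F'$ be
the image under $h$ of the preimage of $F$. It contains a Legendrian arc $\lambda$, the image of
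$h(\widetilde e)$, whose twisting relative to $F'$ is $t(h)$. Both $r$ and $\chi$ are
multiplicative under covers, so $|r(F')|=-\chi(F')$.

Let $G=F'\backslash\lambda$. Intersection with $\lambda$ defines a class in
$H^1(F';\Z/2)=H^1(X';\Z/2)$. In the corresponding double cover of $X'$, which may be
disconnected, the preimage of $F'$ consists of two copies of $G$ glued along the two lifts of
$\lambda$. So $G$ embeds in a tight contact manifold. Its boundary is Legendrian, with four
right-angled corners at which $\xi=TG$. We round the corners in the usual way, which does not
affect the twisting. Then
$$\chi(G)=\chi(F')+1,\qquad \tb(\bdry G)=2t(h).$$

To estimate the rotation number, take a section $\sigma$ of $\xi|_{F'}$ which is the oriented
tangent vector along $\bdry F'$ and does not vanish on $\lambda$. It has $r(F')$ zeros, counted
with sign, and so does its pullback to $G$. Consider the winding of the tangent vector of
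$\bdry G$ relative to $\sigma$. The parts of $\bdry G$ which come from $\bdry F'$ contribute
nothing. The two copies of $\lambda$ are traversed in opposite directions, so their contributions
cancel. Each corner contributes $\pm\frac14$. Therefore
$$|\rot(\bdry G)|\ge|r(F')|-1=-\chi(G),$$
and (\ref{BE}) gives $2t(h)\le0$.
\end{proof}

\begin{lemma}\label{arc}
If $F$ is essential, every component $c$ of $\bdry F$ contains an endpoint of an essential arc.
\end{lemma}

\begin{proof}
Cut $F$ into a disk along disjoint arcs, each of which has an endpoint on $c$. Suppose none of
them is essential. Then, for each lift of the disk, all the sides which come from $\bdry F$ lie
in one boundary plane of $\widetilde X$. Adjacent lifts determine the same plane. So a lift of
$F$ meets only one boundary plane, a contradiction.
\end{proof}

\section{Closed case}

Fix an incompressible torus $T\subset M$, a neighborhood $T\times[-1,1]$, and an identification
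$T=\C/\Lambda$. Put $X=M\backslash T$. A contact structure $\eta$ on $M$ is {\it linear of length
$\Theta$} if on $T\times[-1,1]$ it is given by $\re(e^{i\theta(s)}dz)$, where $\theta'>0$ and
$\theta(1)-\theta(-1)=\Theta$. If $\tor(\xi,T)\ge n\ge1$, then $\xi$ is isotopic to a linear
structure of length $2\pi n$. This follows from the uniqueness of tubular neighborhoods and the
fact that every diffeomorphism of a torus is isotopic to a linear one.

\subsection{The relative Euler class}

We first check that extremality does not depend on the choice of layer.

\begin{lemma}\label{euler}
Let $\xi$ and $\eta$ be isotopic, linear, universally tight contact structures, where $\eta$ has
length at least $2\pi$. Then $e_T(\xi)=e_T(\eta)$.
\end{lemma}

\begin{proof}
Write $\eta=\phi_1^*\xi$, where $\phi_t$ is an isotopy starting at the identity. The path
$\phi_t^*\xi$ identifies the bundles $\xi$ and $\eta$. Their trivializations along $T$ then differ
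by a class $\delta\in H^1(T;\Z)$, and it suffices to show $\delta=0$.

Let $c\in\pi_1(T)$ be a primitive class which is represented by a linear $\xi$-Legendrian circle
in some level $T\times\{s\}$. Such classes span $H_1(T;\R)$. In the annular layer of $M_c$, take
linear circles $\ell$ and $\ell'$ in the class $c$, Legendrian for $\xi$ and $\eta$ respectively.
The lift of $\phi_t$ moves points a bounded distance. So, if $\ell'$ is far enough from $\ell$,
then $\phi_t(\ell')$ misses $\ell$ for all $t$. The $\xi$-Legendrian link $\ell\cup\phi_1(\ell')$
is then isotopic to $\ell\cup\ell'$, and bounds an embedded annulus for which $\tb=0$.

By (\ref{BE}), the two components have the same rotation number in a trivialization of $\xi$ over
$M_c$. The tangent vectors of $\ell$ and $\ell'$ are homotopic to $\bdry_\theta$ in $\xi$ and
$\eta$ respectively, so the difference of these rotation numbers is $\pm\delta(c)$.
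\end{proof}

\subsection{Cutting along planes}

Let $\eta$ be linear and universally tight, and let $g\in\pi_1(M)$ act without fixed points on
the tree dual to the lifts of $T$. The preimage $\mathcal P$ of $T$ in $M_g$ is a union of planes,
and each component of $M_g\backslash\mathcal P$ is a copy of $\widetilde X$. The dual graph has a
single cycle, say of length $m$.

Let $\gamma\subset M_g$ be a framed knot which crosses the $m$ planes of this cycle once each and
misses the others. Assume that $\gamma$ is vertical, with constant horizontal framing, near
$\mathcal P$. The planes cut it into arcs $\gamma_1,\dots,\gamma_m$.

\begin{prop}\label{additive}
$t(\gamma)=t(\gamma_1)+\dots+t(\gamma_m)$.
\end{prop}

The proof uses three known results.

\be
\item[(A)] (Waldhausen \cite[Theorem 8.1]{Wa}) $\widetilde X$ is a closed 3-ball with a closed
subset of its boundary removed.

\item[(B)] (Colin \cite{Co97,Co99}) Let $K$ be a compact tight contact manifold. Let
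$D\subset K$ be a union of disjoint, properly embedded, convex disks with Legendrian boundary and
one dividing arc each. If $h$ is admissible and is a contactomorphism near $D$, then some contact
isotopy $\psi_t$, supported in the interior of $K$, has $\psi_1=h$ near $D$.

\item[(C)] (Hatcher \cite{Ha1}) In a compact, orientable, irreducible 3-manifold, the space of
embeddings of a system of disks with fixed boundary has simply connected components. Hence an
admissible diffeomorphism which is the identity near the disks is isotopic to the identity
relative to the disks and the boundary.
\ee

\n
In the language of \cite{H2} and \cite[Section 1]{HKM}, (B) holds because the isotopy of $D$ can
be discretized into bypass moves, and every bypass on such a disk in a tight manifold is trivial.

\begin{proof}[Proof of Proposition \ref{additive}]
Legendrian representatives of the arcs can be concatenated, so $t(\gamma)\ge\sum t(\gamma_i)$.
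For the converse, let $h$ be admissible with $L=h(\gamma)$ Legendrian. We may deform $h$, keeping
$h(\gamma)=L$, so that it is a coorientation-preserving contactomorphism near
$\gamma\cap\mathcal P$. Let $Q$ be a compact set containing $\gamma$ and the support of an isotopy
from the identity to $h$.

\s\n
{\bf Step 1.} {\it Choice of disks.} Let $P\subset\mathcal P$ be a plane which meets $Q$. Use the
coordinates (\ref{jet}) near $P$, with $\gamma$ on the axis if $\gamma$ crosses $P$. In these
coordinates $\bdry_\theta$ is a contact vector field. So every graph $\theta=f(u,v)$ is convex,
with dividing set $\{v=0\}$.

A closed curve in the $(u,v)$-plane on which $u$ is locally constant near $v=0$ lifts to a closed
Legendrian curve if $\oint du/v=0$. Take the boundary of a rectangle centered at the origin whose
$v$-side is much longer than its $u$-side. Round the corners, and add a bulge in $\{v>0\}$ to make
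the integral vanish. The lift then lies in as thin a layer as we please.

We can therefore replace $P$ by a nearby graph $P'$, equal to $P$ near the axis and outside a
compact set, which contains a convex disk $D_P$ with Legendrian boundary and one dividing arc,
such that $Q\cap P'\subset\operatorname{int}D_P$. If $\gamma$ crosses $P$, we arrange in the same
way that $D_P$ contains a second such disk $d_P$ around the axis, so small that $h$ is a
contactomorphism near $d_P$.

Let $D=\bigcup D_P$. By (A), $Q$ lies in the interior of a compact manifold $K$ which is a union
of balls glued along the disks $D_P$, and which meets the planes only in these disks. In
particular $K$ is irreducible.

\s\n
{\bf Step 2.} {\it Making $h$ a contactomorphism near $D$.} The annuli $h(D_P\backslash d_P)$, and
the disks $h(D_P)$ for the planes missed by $\gamma$, are disjoint from $L$. Their boundary curves
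are Legendrian with twisting $-1$, so we may perturb them, relative to the boundary, to be convex
\cite{H1}. By tightness, each $h(D_P)$ has a single dividing arc. On each annulus the dividing set
thus consists of two spanning arcs, and agrees with the image of the dividing set of
$D_P\backslash d_P$ up to isotopy and Dehn twists.

We remove these twists by precomposing $h$ with full rotations about the axis, cut off near
$d_P$. This is a deformation through maps taking $\gamma$ to $L$, so it does not change $t(h)$.
Giroux's flexibility theorem, applied away from $L$, now lets us match the characteristic
foliations. Since the foliation determines the contact germ \cite{Gi91}, we may assume that $h$ is
a contactomorphism near $D$.

\s\n
{\bf Step 3.} {\it Cutting.} Take $\psi_t$ from (B) and put $h'=\psi_1^{-1}h$. Then $h'(\gamma)$ is
Legendrian, $t(h')=t(h)$, and $h'$ is the identity near $D$. By (C), $h'$ restricts to an
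admissible diffeomorphism $h_i$ of the ball of $K\backslash D$ which contains $\gamma_i$.

For some small $\varepsilon>0$, this ball lies in the copy of $\widetilde X$ with all collars
lengthened by $\varepsilon$. Extend $\gamma_i$ along the axes, and extend $h_i$ by the identity.
The extension lowers the twisting by $\varepsilon/\pi$. By Lemma \ref{ends}(1), the lengthening
lowers $t(\gamma_i)$ by the same amount. Hence the twisting of $h_i(\gamma_i)$ is at most
$t(\gamma_i)$. Summing over $i$ gives $t(h)\le\sum t(\gamma_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

A {\it chain} is a cyclic sequence $e_1,\dots,e_m$ of oriented essential arcs in essential
surfaces $F_1,\dots,F_m$, such that $e_i$ ends and $e_{i+1}$ begins on opposite sides of $T$.
Project the arcs to $M$ and join them by paths in $T$. This gives a loop $g$. Since the arcs are
essential, its lift to the dual tree does not backtrack, and $g$ acts as a translation of length
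$m$.

In $M_g$, slide the ends of the lifted arcs as in Lemma \ref{ends}(2) until they match. We obtain
a knot $\gamma$ as in Proposition \ref{additive}. Fix a framing of $\gamma$ which is horizontal
and constant near $\mathcal P$. All of these choices are made without reference to a contact
structure. By Proposition \ref{additive} and Lemma \ref{ends}(2), every linear universally tight
$\eta$ satisfies
\begin{equation}\label{sum}
t_\eta(\gamma)=b+\sum_{i=1}^m t_\eta(\widetilde e_i).
\end{equation}
Here $b$ compares the framing of $\gamma$ with the framings by the $F_i$, and is independent of
$\eta$.

Suppose that $\eta$ has length $\Theta$ and that the $F_i$ are extremal for $\eta$. At each of the
$m$ crossings, the lengths of the two adjacent collars add up to $\Theta$. So Proposition
\ref{bound} gives
\begin{equation}\label{key}
t_\eta(\gamma)\le b+m\Big(1-\frac{\Theta}{2\pi}\Big).
\end{equation}
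Finally, $t_\eta(\gamma)$ depends only on the isotopy class of $\eta$. Indeed, an isotopy of $M$
lifts to $M_g$, where it can be cut off outside the track of any given knot.

\begin{proof}[Proof of Theorem \ref{main}]
Choose the neighborhood of $T$ so that $\xi$ and the $\xi_k$ are linear. They all have the same
relative Euler class. By Lemma \ref{arc}, each of $T_\pm$ lies under an endpoint of an essential
arc in an extremal surface. If one of these two arcs joins $T_+$ to $T_-$, it is a chain with
$m=1$. Otherwise the two arcs form a chain with $m=2$. Let $\gamma$ be the associated knot.

By (\ref{key}), $t_\xi(\gamma)$ is finite. By (\ref{sum}) and Lemma \ref{ends}(1),
$$t_{\xi_k}(\gamma)=t_\xi(\gamma)-km.$$
So the $\xi_k$ are pairwise nonisotopic.

Clearly $\tor(\xi_k,T)\ge k$. If $\tor(\xi_k,T)\ge n\ge1$, then $\xi_k$ is isotopic to a linear
structure $\eta$ of length $2\pi n$. By Lemma \ref{euler}, the $F_i$ are extremal for $\eta$. Now
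(\ref{key}) reads $t_\xi(\gamma)-km\le b+m(1-n)$, that is,
$$n\le k+1+\frac{b-t_\xi(\gamma)}{m}.$$
This is the required upper bound.
\end{proof}

\subsection{Proof of Theorem \ref{total}}

Since $M$ may contain infinitely many isotopy classes of tori, we first reduce to finitely many.
This step concerns tori with persistent intersection, the case studied by Colin \cite{Co01a}. We
include a proof because it follows quickly from (\ref{key}).

\begin{lemma}\label{uniform}
Let $\xi$ be universally tight, and let $T_1,\dots,T_l$ be a maximal family of disjoint,
pairwise nonparallel, incompressible tori in $M$. There is a constant $C$ such that
$\tor(\xi,T)\le C$ for every incompressible torus $T$ which is not isotopic to any $T_j$.
\end{lemma}

\begin{proof}
On each $T_j$ choose two simple closed curves which generate $\pi_1(T_j)$. Lift each of them to
its cyclic cover, and frame it by $T_j$. Choose $C\ge1$ so that each of these $2l$ knots $\gamma$
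has $t_\xi(\gamma)\ge1-C$.

Given $T$, isotope $\bigcup T_j$ to meet $T$ in as few curves as possible. By maximality, some
$T_j$ still meets $T$. By minimality, the components of $T_j\backslash T$ are incompressible annuli
which are not boundary-parallel in $X$. They are therefore essential, and by Lemma \ref{parity}
they are extremal for every linear universally tight structure.

One of the two chosen curves on $T_j$ is not parallel to $T_j\cap T$. After an isotopy it is a
chain of $m\ge1$ spanning arcs of these annuli, with $b=0$. If $\tor(\xi,T)\ge n\ge1$, then
(\ref{key}) gives $1-C\le m(1-n)\le1-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{total}]
A toric layer of length $2\pi$ in a tight manifold is incompressible. Otherwise, a compressing
disk for one of its boundary tori, in the complement of the layer, would extend by a vertical
annulus to an overtwisted disk. By Lemma \ref{uniform}, it therefore suffices to show that
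$\tor(\xi,T)<\infty$ for each incompressible torus $T$. We may assume that this torsion is
positive and that $T$ is pre-Lagrangian. We verify the hypothesis of Theorem \ref{main}.

\s\n
{\bf Case 1.} {\it $T$ is not isotopic to a JSJ torus.} Then $T$ is isotopic into a Seifert piece,
where it is vertical or horizontal. If it is vertical, each side contains an essential vertical
annulus with boundary on $T_+\cup T_-$. If it is horizontal, the components of $X$ are $I$-bundles
over the torus or the Klein bottle, and these also contain essential annuli. The annuli are
extremal by Lemma \ref{parity}.

\s\n
{\bf Case 2.} {\it $T$ is a JSJ torus satisfying (1).} On a Seifert side there is an essential
annulus, as in Case 1. On a hyperbolic side we are given a $\pi_1$-injective surface with
$\chi=-1$ in a cover of the piece, and that cover is contained in a cover of $X$. The fundamental
group of the surface is nonabelian, so it stabilizes no boundary plane, and the surface is
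essential. It is extremal by Lemma \ref{parity}.

\s\n
{\bf Case 3.} {\it $T$ is a JSJ torus satisfying (2).} Isotope $\Sigma$ to meet the preimage of $T$
in homotopically nontrivial curves. These cut $\Sigma$ into $\pi_1$-injective surfaces $F_j$, none
of which is a disk. We have
$$\sum r(F_j)=\langle e(\xi),\Sigma\rangle,\qquad\sum\chi(F_j)=\chi(\Sigma).$$
By Lemma \ref{parity}, $|r(F_j)|=-\chi(F_j)$ for every $j$.

The finitely generated group $\pi_1(\Sigma)$ fixes no vertex of the dual tree, so it contains an
element which translates along an axis. A lift of $\Sigma$ to the universal cover meets all the
planes of this axis. Let $P$ be one of them. Since the lift is connected, on each side of $P$ some
lift of an $F_j$ joins $P$ to a different plane. These two surfaces are essential and extremal,
and they have boundary curves over $T_+$ and $T_-$ respectively.
\end{proof}

\s\n
{\it Remark.} Extremality enters the proof of Theorem \ref{main} only through Proposition
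\ref{bound}. Conjecture \ref{conj} would follow from any upper bound for $t(\widetilde e)$, for
one essential arc at each side of $T$, which is independent of the universally tight contact
structure on $X$.

\begin{thebibliography}{Co01b}

\bibitem[Co97]{Co97} V.~Colin, {\it Chirurgies d'indice un et isotopies de sph\`eres dans les
vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris {\bf 324} (1997), 659--663.

\bibitem[Co99]{Co99} V.~Colin, {\it Recollement de vari\'et\'es de contact tendues}, Bull. Soc.
Math. France {\bf 127} (1999), 43--69.

\bibitem[Co01a]{Co01a} V.~Colin, {\it Sur la torsion des structures de contact tendues}, Ann. Sci.
\'Ecole Norm. Sup. {\bf 34} (2001), 267--286.

\bibitem[Co01b]{Co01b} V.~Colin, {\it Une infinit\'e de structures de contact tendues sur les
vari\'et\'es toro\"\i dales}, Comment. Math. Helv. {\bf 76} (2001), 353--372.

\bibitem[CGH]{CGH} V.~Colin, E.~Giroux and K.~Honda, {\it Finitude homotopique et isotopique des
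structures de contact tendues}, Publ. Math. IH\'ES {\bf 109} (2009), 245--293.

\bibitem[El]{El} Y.~Eliashberg, {\it Contact 3-manifolds twenty years since J.~Martinet's work},
Ann. Inst. Fourier {\bf 42} (1992), 165--192.

\bibitem[GH]{GH} P.~Ghiggini and K.~Honda, {\it Giroux torsion and twisted coefficients},
arXiv:0804.1568.

\bibitem[Gi91]{Gi91} E.~Giroux, {\it Convexit\'e en topologie de contact}, Comment. Math. Helv.
{\bf 66} (1991), 637--677.

\bibitem[Gi99]{Gi99} E.~Giroux, {\it Une infinit\'e de structures de contact tendues sur une
infinit\'e de vari\'et\'es}, Invent. Math. {\bf 135} (1999), 789--802.

\bibitem[Gi00]{Gi00} E.~Giroux, {\it Structures de contact en dimension trois et bifurcations des
feuilletages de surfaces}, Invent. Math. {\bf 141} (2000), 615--689.

\bibitem[Ha1]{Ha1} A.~Hatcher, {\it Homeomorphisms of sufficiently large $P^2$-irreducible
3-manifolds}, Topology {\bf 15} (1976), 343--347; smooth version in {\it Spaces of incompressible
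surfaces}, arXiv:math/9906074.

\bibitem[Ha2]{Ha2} A.~Hatcher, {\it Notes on basic 3-manifold topology}.

\bibitem[H1]{H1} K.~Honda, {\it On the classification of tight contact structures I}, Geom. Topol.
{\bf 4} (2000), 309--368.

\bibitem[H2]{H2} K.~Honda, {\it Gluing tight contact structures}, Duke Math. J. {\bf 115} (2002),
435--478.

\bibitem[HKM]{HKM} K.~Honda, W.~H.~Kazez and G.~Mati\'c, {\it Convex decomposition theory},
arXiv:math/0102022.

\bibitem[Ka]{Ka} Y.~Kanda, {\it The classification of tight contact structures on the 3-torus},
Comm. Anal. Geom. {\bf 5} (1997), 413--438.

\bibitem[Wa]{Wa} F.~Waldhausen, {\it On irreducible 3-manifolds which are sufficiently large},
Ann. of Math. {\bf 87} (1968), 56--88.

\end{thebibliography}
\end{document}
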